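# The time-averaged Loschmidt echo of the super-radiant Dicke model obeys a two-oscillator law for every number of atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the infinite-time average of the ground state Loschmidt echo of the Dicke Hamiltonian with $N=2j$ atoms, after a change $\delta$ of the coupling inside the super-radiant phase. For almost every coupling, and for a set of $\delta$ of density one at zero, we prove that the average is an explicit product of two Bessel functions of $j\delta^2$. The relative error vanishes as $\delta\to0$, uniformly in $j$. At fixed $\delta$ the average is asymptotic to a constant times $1/j$, and the constant is determined by an invariant torus. For these quenches the drop of the echo, which has been read as a signature of chaos, comes from regular motion.

## I. Introduction

An integrable classical system with two degrees of freedom moves on two-dimensional tori. A chaotic orbit can instead explore a three-dimensional part of the energy shell. Since unitary evolution preserves overlaps, Peres [1] proposed to detect this difference in quantum mechanics by perturbing the Hamiltonian. The resulting overlap is the Loschmidt echo (LE), and a small time average of the LE is often taken to indicate chaos.

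The Dicke model [2] is a standard test of this idea. Emary and Brandes [3] found that its level statistics change from Poisson to Wigner–Dyson near the super-radiant transition. Bhattacharya, Dasgupta and Dutta [4] then computed the ground state fidelity and the time-averaged LE for $j=5$. They attributed both the oscillations of the first and the drop of the second to chaos. García-Mata, Roncaglia and Wisniacki [5] showed that the oscillations come from neglecting parity. The drop of the averaged LE, however, is real.

Related quantities have been studied extensively. The fidelity and the quench dynamics of the quadratic thermodynamic-limit Hamiltonian are known [6,7]. Participation ratios of coherent states serve as numerical indicators of chaos [8,9]. Lerma-Hernández et al. [10] derived approximate survival probabilities in regular regimes, starting from regular sequences of levels with Gaussian weights. Recent work on the anisotropic model separates super-radiance from chaos [11].

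These works do not establish the infinite-time average of the full model. At fixed $\delta$ the anharmonic terms have size $j\delta^3$, while the relevant level spacing is $1/(j\delta^2)$. Approximate eigenvectors on Kolmogorov–Arnold–Moser (KAM) tori exist [12], but an infinite-time average depends on exact eigenvectors. The closest rigorous result we know is that of Gomes and Hassell [13]. For almost every member of suitable KAM families, they obtain eigenfunctions with positive mass on almost every torus. This does not determine the average.

Here we prove that
$$
\langle L\rangle\simeq\prod_{i=1}^{2}e^{-2\nu_ij\delta^2}I_0(2\nu_ij\delta^2)
$$
in relative error and uniformly in $j$, with explicit $\nu_1,\nu_2$. The right side is the elementary value for two displaced harmonic oscillators. Theorem 1 gives the precise statement.

Section II reduces the model to one classical well. Section III treats the fidelity and the low-lying levels. Section IV identifies the exact eigenvectors that carry the LE at fixed $\delta$. Section V computes the time average, and Section VI concludes.

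## II. The Dicke model: infinite and finite $j$

For fixed $\omega,\omega_0>0$, the Hamiltonian is
$$
H_\lambda=\omega_0J_z+\omega a^\dagger a+\frac{\lambda}{\sqrt{2j}}(a+a^\dagger)(J_++J_-).
$$
It commutes with the parity $\Pi=(-1)^{n_a+n_b}$, where $n_a=a^\dagger a$ and $n_b=J_z+j$. The Perron–Frobenius theorem, in the representation that diagonalises $a+a^\dagger$ and $J_x$, shows that the ground state $\psi_\lambda$ is unique. It is even by continuity from $\lambda=0$.

We quench from $\lambda-\delta$ to $\lambda$, both above $\lambda_c=\sqrt{\omega\omega_0}/2$. The fidelity and the LE are
$$
F=|\langle\psi_\lambda|\psi_{\lambda-\delta}\rangle|^2,\qquad L(t)=|\langle\psi_{\lambda-\delta}|e^{-\mathrm iH_\lambda t}|\psi_{\lambda-\delta}\rangle|^2 .
$$
If $\mathsf P_E$ are the eigenprojections of $H_\lambda$, the infinite-time average is
$$
\langle L\rangle=\|\psi_{\lambda-\delta}\|_*^4,\qquad \|\phi\|_*=\Big(\sum_E\|\mathsf P_E\phi\|^4\Big)^{1/4}\le\|\phi\|. \tag{1}
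$$
Note that $\|\cdot\|_*$ is a norm. We put $\hbar=1/j$, $\hat H=\hbar H_\lambda$ and $\hat V=\partial_\lambda\hat H$. A dot denotes $\partial_\lambda$.

### A. Infinite $j$

Take canonical spin coordinates with $J_x/j=x$ and $J_z/j=-\sqrt{1-x^2}\cos y$. The classical Hamiltonian is
$$
\mathcal H=\tfrac\omega2(q^2+p^2)+2\lambda qx-\omega_0\sqrt{1-x^2}\cos y. \tag{2}
$$
Let $\mu=\lambda_c^2/\lambda^2$ and $\xi=\sqrt{1-\mu^2}$. There are two minima, at $p=y=0$, $x=\pm\xi$, $q=\mp2\lambda\xi/\omega$. Their energy is $E_{\min}=-\frac{\omega_0}2(\mu+\mu^{-1})<-\omega_0$. We work at the one with $x>0$.

In the coordinates $(q/\sqrt\omega,\;x/\sqrt{\omega_0\mu})$, the matrix of small oscillations and the velocity of the minimum are
$$
\mathsf M=\begin{pmatrix}\omega^2&\omega\omega_0\\ \omega\omega_0&\omega_0^2/\mu^2\end{pmatrix},\qquad
\dot{\mathbf r}=\frac{2}{\xi\omega^{3/2}\omega_0}\begin{pmatrix}-\omega_0(1+\mu^2)\\ 2\omega\mu^2\end{pmatrix}.
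$$
Let $\epsilon_1^2<\epsilon_2^2$ be the eigenvalues of $\mathsf M$, with unit eigenvectors $e_1,e_2$. They are analytic in $\lambda$. Define
$$
\nu_i=\tfrac12\epsilon_i(e_i\cdot\dot{\mathbf r})^2 . \tag{3}
$$
Multiplication gives $\mathsf M\dot{\mathbf r}=2\xi\omega^{-1/2}(-\omega,\omega_0)^T$. Evaluating $\det(\dot{\mathbf r},\mathsf M\dot{\mathbf r})$ in the eigenbasis then yields
$$
\sqrt{\nu_1\nu_2}=\frac{2\sqrt{\epsilon_1\epsilon_2}\;|\omega_0^2(1+\mu^2)-2\omega^2\mu^2|}{\omega^2\omega_0(\epsilon_2^2-\epsilon_1^2)}. \tag{4}
$$
This vanishes for at most one $\lambda$.

Now use Holstein–Primakoff coordinates on $\mathbb R^4$. An affine symplectic change, smooth in $\lambda$, gives coordinates $z=(z_1,z_2)$ in which
$$
\mathcal H=E_{\min}+\epsilon\cdot A+O(|z|^3),\qquad A_i=\tfrac12|z_i|^2 .
$$
Differentiating this identity in $\lambda$ gives a polynomial $G_0$ of degree at most two with
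$$
\partial_\lambda\mathcal H+\{\mathcal H,G_0\}=\dot E_{\min}+\dot\epsilon\cdot A+O(|z|^3). \tag{5}
$$

### B. Finite $j$

We use the standard semiclassical calculus [14]: composition, ellipticity, functional calculus, Egorov's theorem and the sharp Gårding inequality. Weyl quantisation is written $\mathrm{Op}$, and *negligible* means $O(\hbar^\infty)$. The joint eigenvectors of $\mathrm{Op}(A_1)$ and $\mathrm{Op}(A_2)$ are $|n\rangle$, $n\in\mathbb N^2$.

**Lemma 1.** Let $\lambda$ range over a compact subinterval of $(\lambda_c,\infty)$. There are a ball $\mathcal B$ about $z=0$, a number $e_0>0$, self-adjoint pseudodifferential operators $P,Q$ on $L^2(\mathbb R^2)$, and a bounded map $W$ into the even subspace, with the following properties.

1. The symbols of $P,Q$ have expansions in $\hbar$ and equal $\epsilon\cdot A$ and $\dot\epsilon\cdot A$ outside a compact set. The principal symbol of $P$ is at least $c|z|^2$ and equals $\mathcal H-E_{\min}$ on $\mathcal B$. That of $Q$ is $\dot\epsilon\cdot A+O(|z|^3)$.
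2. On vectors microlocalised in $\mathcal B$, up to negligible errors, $W$ is isometric and $(\hat H-E_{\min})W=WP$. For such a unit vector with $\|(P-E)u\|\le\eta$,
$$\langle Wu,\hat VWu\rangle=\dot E_{\min}+\langle u,Qu\rangle+O(\eta/\hbar)+O(\hbar^\infty).$$
3. Every even unit eigenvector of $\hat H-E_{\min}$ with eigenvalue $E\le e_0$ equals $Wu+O(\hbar^\infty)$. Here $u$ is a unit vector microlocalised in $\mathcal B$, and $(P-E)u$ is negligible. We call such a $u$ a *local eigenvector*.
4. The range of $W$ lies in a $\lambda$-independent space $\mathcal X$ of dimension $O(j^2)$, on which $\hat V$ is uniformly bounded.

*Proof.* Put $s_z=\hbar J_z$. Complete a square using half the photon energy, and use $J_x^2\le j(j+1)-J_z^2$. This gives
$$
\hat H\ge\tfrac\omega2\hbar n_a+\omega_0s_z-\tfrac{4\lambda^2}{\omega}(1+\hbar-s_z^2).
$$
The right side is diagonal. For large $j$ it is nonnegative outside a box $\hbar n_a\le R$, $\hbar n_b\le2-c$. Let $\mathcal X$ be spanned by the number states in a slightly larger box of the same form.

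Let $\phi$ be an eigenvector with eigenvalue at most $-\omega_0$. Let $\chi(\hbar n_a,\hbar n_b)$ be a smooth cutoff that vanishes near the smaller box and equals one outside an intermediate box. Since $\hat H$ changes each occupation number by at most one,
$$
\omega_0\|\chi\phi\|^2\le\langle\chi\phi,[\hat H,\chi]\phi\rangle\le C\hbar\|\chi\phi\|\,\|\chi_1\phi\|,
$$
where $\chi_1$ is a similar cutoff equal to one near the support of $\chi$. Iteration shows that $\chi\phi$ is negligible.

In the Holstein–Primakoff representation,
$$
\hat V=\hbar(a+a^\dagger)\big(b^\dagger\sqrt{1-\hbar n_b/2}+\text{h.c.}\big).
$$
The box avoids the singularity of the square root. By functional calculus, $\hat H$ and $\hat V$ agree there with pseudodifferential operators whose principal symbols are $\mathcal H$ and $\partial_\lambda\mathcal H$. Ellipticity then confines the eigenvectors with $E\le e_0$ to two small disjoint neighbourhoods of the minima, which $\Pi$ exchanges.

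Let $\mathcal M$ be the unitary implementing the affine coordinates $z$, and set $W=2^{-1/2}(1+\Pi)\mathsf P_{\mathcal X}\mathcal M$. Near $\mathcal B$, define
$$
P=\mathcal M^*\hat H\mathcal M-E_{\min},\qquad Q=\mathcal M^*\hat V\mathcal M+\tfrac{\mathrm i}{\hbar}[P,\mathrm{Op}(G_0)]-\dot E_{\min}.
$$
Interpolate their symbols to the stated quadratic ones outside. Item 1 follows from (5). In item 2, terms coupling the wells are negligible, and the commutator has expectation $O(\eta/\hbar)$. For item 3, cut the eigenvector off to one well and multiply by $\sqrt2$. Item 4 holds by construction. ∎

We shall rescale by $z=d\zeta$, with $\sqrt\hbar\le d\le1$ and $h=\hbar/d^2$. Then $d^{-2}P$ and $d^{-2}Q$ are $h$-pseudodifferential operators whose symbols lie in $S(\langle\zeta\rangle^2)$, uniformly in $d$. If $h$ is at most a fixed positive power of $\hbar$, then $O(h^\infty)$ errors are negligible. In that case ellipticity confines a local eigenvector with $E=O(d^2)$ to a fixed ball in $\zeta$.

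## III. Ground state fidelity and the low-lying levels

The next lemma converts approximate eigenvectors into exact ones.

**Lemma 2.** Let $u_1$ be a unit vector microlocalised in $\mathcal B$, with $\|(P-E_1)u_1\|\le\eta$. Assume that $\eta$ is at least a power of $\hbar$, that $\eta=o(\eta')$, and that $E_1+\eta'\le e_0$. Suppose every local eigenvector $u$ with $|E-E_1|\le\eta'$ satisfies $|\langle u,u_1\rangle|\ge3/4$.

Then $\hat H-E_{\min}$ has exactly one even eigenvalue in that window. It is simple in the even sector, with eigenvector $Wu_1+O(\eta/\eta')$.

*Proof.* Two orthonormal eigenvectors in the window would contradict Bessel's inequality, because $2(3/4)^2>1$. The spectral component of $Wu_1$ outside the window has norm $O(\eta/\eta')$. ∎

**Lemma 3.**

(a) Locally uniformly in $\lambda>\lambda_c$, and up to a phase, $\psi_\lambda=W|0\rangle+O(\hbar^{1/2})$.

(b) Suppose $|k\cdot\epsilon|\ge c|k|^{-2}$ for all $k\in\mathbb Z^2\setminus0$. For $|n|\le\hbar^{-0.03}$, the vector $W|n\rangle$ is within $O(\hbar^{0.35})$ of an eigenvector whose eigenvalue is simple in the even sector.

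*Proof.* Let $P_0$ be $\mathrm{Op}(\epsilon\cdot A)$ plus the order-$\hbar$ term of the symbol of $P$ at zero. Call its eigenvalues $E_n$. The symbol of $P-P_0$ is $O(|z|^3+\hbar|z|+\hbar^2)$.

Take $d=\hbar^{0.485}$. Then $P-P_0=O(d^3)=O(\hbar^{1.455})$ on the vectors $|n\rangle$ in (b), and also on local eigenvectors with $E=O(d^2)$.

In case (b), $|E_m-E_n|\ge c\hbar^{1.06}$ for $m\ne n$. A local eigenvector with $|E-E_n|\le\hbar^{1.1}$ is therefore within $O(\hbar^{0.04})$ of a multiple of $|n\rangle$. Apply Lemma 2 with $\eta'=\hbar^{1.1}$.

In case (a), take $\eta=O(\hbar^{3/2})$ and $\eta'=c\hbar$ with $c$ small. No eigenvalue lies below the window, since each one below $d^2$ is within $O(d^3)$ of the spectrum of $P_0$. ∎

Applying (a) at $\lambda-\delta$ gives
$$
\psi_{\lambda-\delta}=Wg+O(\hbar^{1/2}), \tag{6}
$$
where $g$ is a Gaussian with centre $z(\delta)$ and Wigner covariance $\hbar\Gamma$. Neither $z(\delta)$ nor $\Gamma$ depends on $j$, and
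$$
z(\delta)=\delta z'+O(\delta^2),\qquad A(z')=\nu,\qquad \Gamma=\tfrac12+O(\delta).
$$

For two Gaussians whose centres differ by $b$, integrating the product of their Wigner functions gives
$$
|\langle g_1,g_2\rangle|^2=\frac{\exp\!\big[-\frac1{2\hbar}\,b\cdot(\Gamma_1+\Gamma_2)^{-1}b\big]}{\sqrt{\det(\Gamma_1+\Gamma_2)}}. \tag{7}
$$
Consequently, for every $\lambda>\lambda_c$,
$$
F=e^{-(\nu_1+\nu_2)j\delta^2}+O(|\delta|+j^{-1/2}).
$$
The leading term is smooth in $\lambda$, in agreement with [5].

## IV. Loschmidt echo for finite $j$

At fixed $\delta$, the initial state excites quantum numbers of order $j$, far beyond the range of Lemma 3. We first place its centre on an invariant torus. We then show that the states on nearby quantised tori do not mix with any other level.

### A. The torus selected by the quench

When $\epsilon_1/\epsilon_2$ is irrational, the Birkhoff normal form is
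$$
\mathcal H-E_{\min}=\epsilon\cdot A+\tfrac12A\cdot TA+O(|z|^6),
$$
with $T$ symmetric. Define the twist along the quench by $\tau=\epsilon_2(T\nu)_1-\epsilon_1(T\nu)_2$.

**Lemma 4.** The function $\tau(\lambda)$ has only isolated zeros.

*Proof.* The matrix $T$ does not depend on the symplectic chart. It is the sum of an average of the quartic terms and a second-order contribution of the cubic terms, with denominators $k\cdot\epsilon$, $|k|\le3$. Hence $\tau$ is meromorphic along $(\lambda_c,\infty)$. It suffices to examine $\xi\to0$ in the chart (2).

Put $\beta^2=\omega_0\omega^2/(\omega^2+\omega_0^2)$. Then $\epsilon_2\asymp1$ and $\epsilon_1^2\sim\omega_0\beta^2\xi^2$. With $X_i=\sqrt{2A_i/\epsilon_i}\cos\theta_i$,
$$
x-\xi=(\beta+o(1))X_1+O(1)X_2 ,
$$
while $y$ is a bounded combination of the $\sqrt{A_i}\sin\theta_i$. The cubic Taylor coefficients of (2) are $O(\xi)$, and the quartic ones are $O(1)$. The coefficients of $X_1^3$ and $X_1^4$ are $c_3\sim\omega_0\xi\beta^3/2$ and $c_4\sim\omega_0\beta^4/8$.

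Each factor $X_1$ contributes $\xi^{-1/2}$, and each nonzero denominator is at least $c\xi$. So all contributions to $T$ are $O(\xi^{-3/2})$, except the average of $X_1^4$ and the second-order term of $X_1^3$ with itself. The anharmonic oscillator formula gives
$$
\tfrac12T_{11}\sim\frac{3c_4}{2\epsilon_1^2}-\frac{15c_3^2}{4\epsilon_1^4}\sim-\frac{3\beta^2}{4\xi^2}.
$$
Since $|\dot{\mathbf r}|\asymp\xi^{-1}$ and $\mathsf M\dot{\mathbf r}=O(\xi)$, we have $\nu_1\asymp\xi^{-1}$ and $\nu_2=O(\xi^2)$. Therefore $\tau\sim\epsilon_2T_{11}\nu_1\ne0$. ∎

Let $\mathcal D_\gamma$ be the set of $\varrho$ with $|k_1\varrho+k_2|\ge\gamma|k|^{-2}$ for all $k\in\mathbb Z^2\setminus0$. The ratio $\epsilon_1/\epsilon_2$ is analytic and tends to zero at $\lambda_c$, so it is not constant. By (4), Lemma 4 and the Lebesgue density theorem, almost every $\lambda$ satisfies the following condition.

**(G)** The numbers $\nu_1\nu_2$, $\tau$ and $\partial_\lambda(\epsilon_1/\epsilon_2)$ are nonzero, and $\epsilon_1/\epsilon_2$ is a density point of some $\mathcal D_\gamma$.

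We use the following case of Pöschel's Theorem A [15].

**KAM theorem.** Let $\mathcal O\subset\mathbb R^2$ be a domain. Let $\mathcal O_\alpha$ consist of its points at distance at least $\alpha$ from the boundary that satisfy $|k\cdot\Omega|\ge\alpha|k|^{-2}$ for all $k\neq0$. Suppose that $e(\Omega)+\Omega\cdot Y+R(Y,\theta,\Omega)$ is real analytic for $|Y|<r$, $|\mathrm{Im}\,\theta|<s$ and $\Omega$ in the complex $\alpha$-neighbourhood of $\mathcal O_\alpha$. Here $r,s,\alpha\le1$ and $s$ is fixed.

If $\varepsilon=\sup|R|/(\alpha r)$ is small enough, then for each $\Omega\in\mathcal O_\alpha$ the Hamiltonian with parameter $\varphi(\Omega)$ has an invariant analytic Lagrangian torus $(Y,\Theta)(\theta,\Omega)$, on which $\theta$ moves with frequency $\Omega$. The quantities $Y/r$, $\Theta-\theta$ and $(\varphi-\mathrm{id})/\alpha$ are $O(\varepsilon)$ for $|\mathrm{Im}\,\theta|<s/2$. Their Lipschitz constants in $\Omega$ are $O(\varepsilon/\alpha)$.

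From now on $d$ is the power of two with $d\le|\delta|<2d$, and $A$ denotes the actions in $\zeta=z/d$. Let $f$ be the principal symbol of $d^{-2}P$.

**Proposition 5.** Assume (G) and fix an integer $M$. There is a set $\Delta$ of small nonzero numbers, of density one at zero, such that for each $\delta\in\Delta$ there are a Hamiltonian diffeomorphism $\kappa$ and a point $A^*=(\delta/d)^2\nu+O(d)$ with these properties.

1. The generator of $\kappa$ is supported in a fixed ball and is $O(d)$ in every $C^k$ norm.
2. The point $\kappa^{-1}(z(\delta)/d)$ lies on $\mathcal T=\{A=A^*\}$.
3. With $Y=A-A^*$, we have $f\circ\kappa=K_0(A)+O(|Y|^M)$ near $\mathcal T$. The frequency $\Omega^*=\nabla K_0(A^*)$ satisfies $|k\cdot\Omega^*|\ge c|k|^{-2}$.

All constants are independent of $\delta$.

*Proof.* The Birkhoff transformation is generated by polynomials of degrees three to five. After rescaling and a cutoff, it satisfies item 1. It gives
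$$
f=\epsilon\cdot A+\tfrac{d^2}2A\cdot TA+O(d^4).
$$

*A family of tori.* Since $\tau\ne0$, the vector $\mathrm{adj}(T)\epsilon$ is nonzero. We can therefore choose $\ell$ so that $\mathsf D=T+\epsilon\ell^T$ is invertible. Take a rectangle $\mathcal A$, compactly contained in the positive quadrant, with $\{t^2\nu:1\le t\le2\}$ in its interior. For $B$ in a complex neighbourhood of $\mathcal A$,
$$
(1+d^2\ell\cdot B)\,f(B+Y,\theta)=e(B)+\Omega(B)\cdot Y+O(d^2|Y|^2+d^4),
$$
where $\Omega(B)=\epsilon+d^2\mathsf DB+O(d^4)$ is invertible as a map. The prefactor only rescales time.

Apply the KAM theorem with $\mathcal O=\epsilon+d^2\mathsf D\mathcal A$, $\alpha=cd^2$ and $r=d$, so that $\varepsilon=O(d)$. Label each torus by the $b$ for which its frequency is $\epsilon+d^2\mathsf Db$. The tori are then given by a map $\Psi(\theta,b)$ into angle–action space. The difference $\Psi-\mathrm{id}$ has supremum and Lipschitz constant $O(d)$. Extend its components to $\mathbb T^2\times\mathbb R^2$ with the same bounds. The extended $\Psi$ is bi-Lipschitz, and $\Psi^{-1}-\mathrm{id}$ obeys such bounds too.

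*The initial point.* Fix the sign of $\delta$ and put $t=|\delta|/d$. The initial point has actions $t^2\nu+O(d)$ and constant angles up to $O(d)$, both in $C^1$. Its label under $\Psi^{-1}$ is thus $b(t)=t^2\nu+O(d)$ in Lipschitz norm. The ratio $\varrho(t)$ of the components of $\epsilon+d^2\mathsf Db(t)$ satisfies, almost everywhere,
$$
\varrho(t)=\epsilon_1/\epsilon_2+O(d^2),\qquad \varrho'(t)=2td^2\tau/\epsilon_2^2+O(d^3).
$$
By (G), the measure of $\{t\in[1,2]:\varrho(t)\notin\mathcal D_\gamma\}$ tends to zero with $d$. For every other $t$ the frequency belongs to $\mathcal O_\alpha$, so the initial point lies on an invariant torus. These values of $\delta$ form $\Delta$. Their Diophantine constants are bounded below independently of $d$.

*Normal form.* The torus is a Lagrangian graph $A=A^*+\nabla\sigma(\theta)$, with $\sigma=O(d)$. The flow of $\sigma$ straightens it. The cotangent lift of $\theta\mapsto\Theta$, generated by a Hamiltonian linear in $Y$, makes the motion on it linear. Now $f=E^*+\Omega^*\cdot Y+O(|Y|^2)$.

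Remove the angle-dependent Taylor coefficients of degrees $2,\dots,M-1$ successively. Each step uses a generator of the same degree in $Y$, whose coefficients solve $\Omega^*\cdot\partial_\theta G=$ (a function of mean zero). These flows fix $\mathcal T$ pointwise. All generators are $O(d)$ by the Diophantine bound, and we cut them off away from $\mathcal T$. ∎

### B. Nearly degenerate levels have nearly equal slopes

Varying a parameter to separate levels through their Hellmann–Feynman slopes is an idea used in [13,16]. The following form of it applies to all levels at once.

**Lemma 6.** For almost every $\lambda$ in the interval of Lemma 1, the following holds for all large $j$. If two unit vectors $\phi_1,\phi_2\in\mathcal X$ satisfy $\|(\hat H-E)\phi_i\|\le\hbar^{12}$ for the same $E$, then
$$
|\langle\phi_1,\hat V\phi_1\rangle-\langle\phi_2,\hat V\phi_2\rangle|\le C\hbar^2 .
$$

*Proof.* Compress $\hat H$ to $\mathcal X$, and put $\mathsf L=\hat H\otimes1-1\otimes\hat H$. This matrix has size $O(j^4)$ and is affine in $\lambda$. Its derivative $\mathsf B$ is uniformly bounded.

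Let $\eta=\hbar^{10}$, $\Lambda(x)=\sqrt{x^2+\eta^2}$ and $\Phi(\lambda)=\mathrm{Tr}\,\Lambda(\mathsf L)$. Since $|\Lambda'|\le1$, we have $|\Phi'|\le Cj^4$. Let $\mathsf E$ be the spectral projection of $\mathsf L$ on $[-\eta,\eta]$. In an eigenbasis of $\mathsf L$, with eigenvalues $x_k$,
$$
\Phi''=\sum_{k,l}\frac{\Lambda'(x_k)-\Lambda'(x_l)}{x_k-x_l}\,|\mathsf B_{kl}|^2\ \ge\ \frac{\|\mathsf E\mathsf B\mathsf E\|^2}{3\eta}.
$$
The quotient means $\Lambda''$ when the eigenvalues coincide. The inequality holds because every term is nonnegative and $\Lambda''\ge1/(3\eta)$ on $[-\eta,\eta]$.

Integration gives $\int\|\mathsf E\mathsf B\mathsf E\|^2d\lambda\le Cj^{-6}$. Thus $\|\mathsf E\mathsf B\mathsf E\|>\hbar^2$ only on a set of measure $O(j^{-2})$. By the Borel–Cantelli lemma, almost every $\lambda$ lies in only finitely many of these sets.

Finally, $\|(1-\mathsf E)(\phi_1\otimes\phi_2)\|\le2\hbar^2$. The expectation of $\mathsf B$ in $\phi_1\otimes\phi_2$ is the difference to be estimated. ∎

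### C. The exact eigenvectors

Assume (G) and the conclusion of Lemma 6. Let $\delta\in\Delta$ and $d\ge\hbar^{0.49}$, so that $h\le\hbar^{1/50}$. Put $\rho=h^{1/4}$ and $M=4000$. Then $\rho^M\le\hbar^{20}$. All estimates below are uniform in $\delta$.

We construct the usual quantum normal form at a Diophantine torus [12]. First conjugate $d^{-2}P$ by the propagator that quantises $\kappa$. Then conjugate successively by $\exp(\mathrm ih^{l-1}\mathrm{Op}(G_l))$ for $1\le l<M$. Step $l$ leaves lower orders unchanged and adds $\{f\circ\kappa,G_l\}$ to the coefficient of $h^l$. Solving the equation for $\Omega^*\cdot\partial_\theta$ degree by degree in $Y$ removes the angle dependence of that coefficient, up to $O(|Y|^{M-1})$.

We obtain a unitary $U$ such that $\tilde P=U^*d^{-2}PU$ has the symbol
$$
K(A,h)+O\big((|Y|+h)^M\big) \tag{8}
$$
near $\mathcal T$, with the corresponding bounds on derivatives. We cut $K$ off as a function of $A$.

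Next put
$$
\tilde Q=U^*d^{-2}QU+\tfrac{\mathrm i}h[\tilde P,\mathrm{Op}(G)].
$$
Here $G$ is a cutoff times a function of $\theta$, chosen to make the principal symbol of $\tilde Q$ constant on $\mathcal T$. This is again the equation for $\Omega^*\cdot\partial_\theta$, and it gives $G=O(d)$.

Let $f_0,v_0$ be the principal symbols of $\tilde P,\tilde Q$, with values $E^*,v^*$ on $\mathcal T$. On any fixed ball, in $C^1$,
$$
f_0=\epsilon\cdot A+O(d),\qquad v_0=\dot\epsilon\cdot A+O(d).
$$
By (G), $\epsilon$ and $\dot\epsilon$ are linearly independent. Hence, on a fixed ball containing $\{f_0\le E^*+1\}$,
$$
|f_0-E^*|+|v_0-v^*|\ge2c_1|Y| \tag{9}
$$
for some $c_1>0$. Near $\mathcal T$ this follows by integrating at fixed angles. Elsewhere it follows from the $C^0$ estimate.

Lemmas 1 and 6 now give a *slope rule*. If two unit vectors microlocalised in a fixed ball satisfy $\|(\tilde P-E)u_i\|\le\hbar^{13}$, then
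$$
|\langle u_1,\tilde Qu_1\rangle-\langle u_2,\tilde Qu_2\rangle|\le Ch\hbar. \tag{10}
$$
The added commutator contributes only $O(\hbar^{13}/h)$.

Let $|m\rangle$ now denote the oscillator basis in $\zeta$, with actions $A^{(m)}=h(m_1+\frac12,m_2+\frac12)$.

**Proposition 7.** If $|A^{(n)}-A^*|\le h^{0.4}$, then $WU|n\rangle$ is within $O(\hbar^5)$ of an eigenvector of $H_\lambda$ whose eigenvalue is simple in the even sector.

*Proof.* We use symbols that vary on the scale $\rho$, that is, the class $S_{1/4}$. In this class the composition and Gårding errors are $O(h^{1/2})$.

*Step 1: states near the torus are separated in energy.* Weyl quantisations of functions of $A$ are diagonal in the basis $|m\rangle$. For $|A^{(m)}-A^*|\le4\rho$, put $K_m=\langle m|\mathrm{Op}(K)|m\rangle$ and $S_m=\langle m|\tilde Q|m\rangle$. By (8),
$$
(\tilde P-K_m)|m\rangle=O(\hbar^{20}).
$$
Up to $O(h^2)$, the numbers $K_m$ and $S_m$ are the values at $A^{(m)}$ of $K$ and of the angle-averaged symbol of $\tilde Q$. The Jacobian of this pair of functions is $(\epsilon,\dot\epsilon)+O(d+h)$. Therefore
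$$
|K_m-K_n|+|S_m-S_n|\ge ch\qquad(m\ne n).
$$
If $|K_m-K_n|$ were below $\hbar^{14}$, this would contradict (10). Hence
$$
|K_m-K_n|\ge\hbar^{14}\qquad(m\ne n). \tag{11}
$$

*Step 2: splitting an eigenvector.* Let $Uw$ be a local eigenvector, so that $(\tilde P-E)w$ is negligible, and suppose $|E-K_n|\le\hbar^{15}$. Then $E-E^*=O(h^{0.4})=o(\rho)$. Choose a smooth $\chi$ with $0\le\chi\le1$, supported in $(-2,2)$ and equal to one on $[-1,1]$. Define
$$
\chi_0=\chi(|Y|/\rho),\qquad
\chi_\pm=(1-\chi_0)\,\chi\!\Big(\frac{2(f_0-E^*)}{c_1\rho}\Big)\,\mathbf 1_{\{\pm(v_0-v^*)>0\}}.
$$
By (9), $|v_0-v^*|\ge c_1\rho$ wherever the first two factors of $\chi_\pm$ are nonzero. So $\chi_+$ and $\chi_-$ belong to $S_{1/4}$ and have disjoint supports.

On the support of $1-\chi_0-\chi_+-\chi_-$ we have $|f_0-E|\ge c\rho$. Ellipticity gives
$$
w=w_0+w_++w_-+O(\hbar^\infty),\qquad w_0=\mathrm{Op}(\chi_0)w,\quad w_\pm=\mathrm{Op}(\chi_\pm)w .
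$$
Since $\mathrm{Op}(\chi_0)$ commutes with $\mathrm{Op}(K)$, Eq. (8) yields $(\tilde P-E)w_0=O(\hbar^{20})$. The same bound follows for $w_++w_-$. The vectors $(\tilde P-E)w_+$ and $(\tilde P-E)w_-$ are orthogonal up to a negligible error, because the supports are disjoint. Each is therefore $O(\hbar^{20})$.

*Step 3: the outer pieces are small.* Suppose $\|w_\pm\|\ge1/10$ for one sign. The sharp Gårding inequality gives
$$
\pm\Big(\frac{\langle w_\pm,\tilde Qw_\pm\rangle}{\|w_\pm\|^2}-v^*\Big)\ge c_1\rho-Ch^{1/2}.
$$
But $S_n=v^*+O(h^{0.4})$. This contradicts (10) for the pair $w_\pm/\|w_\pm\|$ and $|n\rangle$. Thus both $w_+$ and $w_-$ have norm below $1/10$.

*Step 4: the inner piece.* The components of $w_0$ with $|A^{(m)}-A^*|>4\rho$ are negligible, and $(\mathrm{Op}(K)-K_n)w_0=O(\hbar^{15})$. By (11), $w_0$ is within $O(\hbar)$ of a multiple of $|n\rangle$. Together with Step 3, this gives $|\langle n|w\rangle|>3/4$. Apply Lemma 2 with $\eta=Cd^2\hbar^{20}$ and $\eta'=d^2\hbar^{15}$. ∎

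## V. The time average of the LE

With $\nu_i$ given by (3) and $I_0$ the modified Bessel function, define
$$
\mathcal L(s)=\prod_{i=1}^2e^{-2\nu_is}I_0(2\nu_is).
$$

**Theorem 1.** Fix $\omega,\omega_0>0$. For almost every $\lambda>\lambda_c$, there are a constant $C$ and a set $\Delta$ of Lebesgue density one at zero, both independent of $j$, with the following properties.

(a) For all $\delta\in\Delta$ and all $j$,
$$
\Big|\frac{\langle L\rangle}{\mathcal L(j\delta^2)}-1\Big|\le C\big(|\delta|+j^{-1/200}\big).
$$

(b) The left side tends to zero as $\delta\to0$ in $\Delta$, uniformly over all $j\ge\frac12$.

(c) For each fixed $\delta\in\Delta$,
$$
\lim_{j\to\infty}j\langle L\rangle=\frac1{4\pi\sqrt{\det\Sigma_\delta}}=\frac{1+O(\delta)}{4\pi\delta^2\sqrt{\nu_1\nu_2}} .
$$
Here $\Sigma_\delta/j$ is the leading covariance matrix, in the initial state, of the two actions of the invariant torus through its centre.

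*Proof.* Take $\lambda$ satisfying (G) and Lemma 6, and take $\Delta$ from Proposition 5. For bounded $j$, part (a) holds by enlarging $C$. So let $j$ be large.

*The case $d\ge\hbar^{0.49}$.* We use the propagation theorem for wave packets [17]. The propagator of a smooth compactly supported Hamiltonian maps a Gaussian, up to a phase and a norm error $O(h^{1/2})$, to the Gaussian transported by the classical flow and its linearisation. The other factors of $U$ act as phases to the same accuracy. Hence (6) becomes
$$
\psi_{\lambda-\delta}=WUg'+O(h^{1/2}).
$$
The Gaussian $g'$ has centre $\zeta^*\in\mathcal T$ and covariance $h\Gamma'$, where $\Gamma'=\frac12+O(d)$. Both $\zeta^*$ and $\Gamma'$ are independent of $j$.

Put $c_n=\langle n|g'\rangle$. Since $\|(\mathrm{Op}(A_i)-A_i^*)^kg'\|\le C_kh^{k/2}$, the coefficients outside the range of Proposition 7 are negligible. That range contains $O(h^{-1.2})$ indices. Distinct indices give nearly orthogonal eigenvectors, and so distinct simple eigenvalues. The triangle inequality for the norm (1) gives
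$$
\langle L\rangle^{1/4}=\Big(\sum_n|c_n|^4\Big)^{1/4}+O(h^{1/2}). \tag{12}
$$

By Parseval's identity,
$$
\sum_n|c_n|^4=\int_{[-\pi,\pi]^2}\big|\langle g',e^{-\mathrm i\vartheta\cdot\mathrm{Op}(A)/h}g'\rangle\big|^2\,\frac{d^2\vartheta}{4\pi^2}.
$$
The operator rotates each oscillator plane by $\vartheta_i$. It moves the centre by at least $c|\vartheta|$, because both actions are positive. Apply (7) with $h$ in place of $\hbar$.

The matrix $2\Gamma'$ is symplectic. The prefactor in (7) is therefore $1+O(|\vartheta|)$, and the exponent is $-(\vartheta\cdot\Sigma\vartheta+O(|\vartheta|^3))/h$, where
$$
\Sigma_{ik}=\nabla A_i(\zeta^*)\cdot\Gamma'\,\nabla A_k(\zeta^*),\qquad \Sigma=(\delta/d)^2\,\mathrm{diag}(\nu_1,\nu_2)+O(d).
$$
Laplace's method and (12) now give
$$
\langle L\rangle=\frac{h}{4\pi\sqrt{\det\Sigma}}\big(1+O(h^{1/4})\big).
$$
This proves (c), with $\Sigma_\delta=d^2\Sigma$. It also proves (a) in this case, since $h^{1/4}\le j^{-1/200}$ and
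$$
\mathcal L(s)=\frac{1+O(1/s)}{4\pi s\sqrt{\nu_1\nu_2}} .
$$

*The case $d<\hbar^{0.49}$.* Up to a phase and an error $O(\delta)$, the Gaussian $g$ is the coherent state with the same centre. Its occupation numbers are independent Poisson variables with means
$$
\bar n_i=j\delta^2\nu_i(1+O(\delta))=O(\hbar^{-0.02}).
$$
The coefficients with $|n|>\hbar^{-0.03}$ are negligible, and Lemma 3(b) applies to the remaining $O(\hbar^{-0.06})$. The squares of the Poisson probabilities of mean $\bar n$ sum to $e^{-2\bar n}I_0(2\bar n)$. Hence
$$
\langle L\rangle^{1/4}=\Big(\prod_ie^{-2\bar n_i}I_0(2\bar n_i)\Big)^{1/4}+O(\hbar^{0.32}).
$$
The product is at least $c\hbar^{0.02}$. The logarithm of $e^{-2\bar n}I_0(2\bar n)$ has bounded derivative with respect to $\log\bar n$. So the product equals $\mathcal L(j\delta^2)(1+O(\delta))$, and (a) follows.

*Uniformity.* For each fixed $j$, continuity of the ground state gives $\langle L\rangle\ge F^2\to1$ as $\delta\to0$. Also $\mathcal L(j\delta^2)\to1$. Use this for the finitely many $j\le j_1$, use (a) for $j>j_1$, and let $j_1\to\infty$. This proves (b). ∎

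In the resonant case $\omega=\omega_0=1$ studied in [4], we have $\mu=1/(4\lambda^2)$. Equation (4) and part (c) give
$$
\lim_{N\to\infty}N\langle L\rangle=\frac{\sqrt{(1-\mu^2)^2+4\mu^4}}{4\pi\,\mu^{3/2}(1-\mu^2)^{5/4}\,\delta^2}\,\big(1+O(\delta)\big).
$$

A level count helps to interpret the exponent. The initial state has an energy width of order $\sqrt j\,|\delta|$, at a level density of order $j\delta^2$. Spreading evenly over those levels would give $\langle L\rangle$ of order $(j\delta^2)^{-3/2}$, the ergodic scaling in $j$ discussed in [9]. Theorem 1 gives $(j\delta^2)^{-1}$, with one factor $(j\delta^2)^{-1/2}$ for each action of the torus.

## VI. Conclusion

For almost every super-radiant coupling and most small quenches, the time-averaged LE of the full Dicke model follows the law of two displaced oscillators, uniformly in the number of atoms. It falls from one once $j\delta^2$ is of order one, because the classical minimum moves with the coupling. It then decays as $1/j$, with a constant set by an invariant torus. A small time average therefore does not by itself show chaos.

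The theorem excludes a null set of couplings and a set of quenches of density zero. Its constants are not explicit, so it makes no numerical claim about the particular values $j=5$ and $\delta=0.1,\,0.3$ used in [4]. Larger quenches can reach chaotic energies. Whether the ergodic exponent $3/2$ can be proved there remains open.
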